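\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{lemA}{Lemma A.1}
\newtheorem*{lemB}{Lemma A.2}

\begin{document}

\title[Indefinite Matrices and Quantum States]{Indefinite Matrices,
Determinantal Loci, and the Number of Measurements that Determine a
Quantum State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $4r(n-r)$ observables suffice to determine every quantum state
of rank at most $r$ on $\C^n$ among all states. This is optimal when $n-r$ is
a power of two, and always optimal to within $2r\log_2 n$. For pure states we
save a further amount, given by the binary digits of $n-1$, and find the exact
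minimum in four infinite families of dimensions. Equivalently, we construct
large spaces of Hermitian matrices whose nonzero members have more than $r$
eigenvalues of each sign.
\end{abstract}

\maketitle

\section*{Introduction}

A state on $\C^n$ is a positive semidefinite Hermitian matrix $X$ of trace
one, and measuring an observable, that is, a Hermitian matrix $O$, yields the
number $\tr(OX)$. Heinosaari, Mazzarella, and Wolf \cite{HMW} showed that
$4n-5$ observables can distinguish the pure states (those of rank one) from
each other. They also showed that this is optimal up to a logarithmic term, by
relating the question to embeddings of projective space. Wang and Xu \cite{WX}
studied the corresponding question without the normalization of the trace.

Such measurements identify a state only if one knows beforehand that it is
pure. Chen, Dawkins, Ji, Johnston, Kribs, Shultz, and Zeng \cite{C} raised the
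problem of how many observables are needed to distinguish each pure state from
\emph{all} other states. They showed that $5n-7$ suffice, and that
$4r(n-r)+n-2r-1$ suffice for states of rank at most $r$. Measurements with
this property are called \emph{strictly complete} \cite{BDK}. They are the
ones for which every state of rank at most $r$ can be recovered by solving a
semidefinite feasibility problem. Kech \cite{K} gave explicit constructions of
the same size. To our knowledge these are the best general bounds in the
literature. They leave open whether the minimum for pure states grows like
$4n$, like $5n$, or at some rate in between.

The same problem arises in Hodge theory. Causin and Pirola \cite{CP} bounded
the kernel of the cup product on a compact K\"ahler manifold without Albanese
fibrations, by observing that its $(1,1)$ part gives a space of Hermitian
matrices with many eigenvalues of each sign. As we recall in Section~1, such
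spaces are exactly the kernels of strictly complete measurements.

In this paper we show that the rate is $4n$, and $4rn$ for each fixed rank
$r$. For every $r$ we find the exact minimum in infinitely many dimensions.

\smallskip

To state the results, let $\F$ be $\R$ or $\C$, and let $H_n$ be the real
vector space of Hermitian $n\times n$ matrices over $\F$. Throughout, $r\geq1$
and $n>2r$. Say that a linear map $M\colon H_n\to\R^m$ is {\bf strictly
$r$-complete} if
\[
 X\succeq 0,\quad Y\succeq 0,\quad \operatorname{rank}X\leq r,\quad M(X)=M(Y)
 \qquad\Longrightarrow\qquad X=Y .
\]
Let $u_\F(n,r)$ be the least $m$ for which such a map exists. One coordinate
of $M$ can always be taken to be the trace, so the least number of observables
is $u_\C(n,r)-1$. In this notation the bound of \cite{C} and \cite{K} is
$u_\C(n,r)\leq 4r(n-r)+n-2r$. Set
\[
 e_\C(n,r)=4r(n-r),\qquad e_\R(n,r)=r(2n-2r+1).
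\]
In both cases this is $\dim H_n-\dim H_{n-2r}$, the dimension of the locus of
matrices of rank at most $2r$. Write $\alpha(j)$ for the number of ones in the
binary expansion of $j$.

\begin{thm}\label{t.one}
{\rm (1)} For $\F=\R$ and $\F=\C$, we have $u_\F(n,r)\leq e_\F(n,r)+1$.

\smallskip\noindent
{\rm (2)} Equality holds if $r$ or $n-r$ is divisible by a power of two that
is at least $n-2r$. In particular, it holds if $n-r$ is a power of two.

\smallskip\noindent
{\rm (3)} For all $n$ and $r$ we have $u_\C(n,r)\geq 4r(n-r)+3-2\beta$, where
\[
 \beta=\sum_{i=0}^{r-1}\bigl(\alpha(n-r+i)-\alpha(i)\bigr)\leq r\log_2 n .
\]
\end{thm}

For pure states, part (1) gives $u_\C(n,1)\leq 4n-3$. This can be improved
whenever $n-1$ is not a power of two.

\begin{thm}\label{t.two}
Let $n\geq3$ and $\alpha=\alpha(n-1)$.

\smallskip\noindent
{\rm (1)} We have
\[
 u_\C(n,1)\leq
 \begin{cases}
  4n-2-\alpha & \text{if $n$ is odd},\\
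  4n-3-\alpha & \text{if $n$ is even}.
 \end{cases}
\]

\noindent
{\rm (2)} Equality holds if $n$ is odd and $\alpha\leq3$, and if $n$ is even
and $\alpha=2$.
\end{thm}

The first values are as follows, with the earlier bound in the last row.
\[
\begin{array}{c|ccccccccc}
 n & 3&4&5&6&7&8&9&10&11\\ \hline
 u_\C(n,1) & 9&11&17&19&24&25\text{ or }26&33&35&40\\
 5n-6 & 9&14&19&24&29&34&39&44&49
\end{array}
\]
The value for $n=3$ is elementary, and the value for $n=4$ follows from the
work of Adams, Lax, and Phillips \cite{ALP} on spaces of invertible matrices.
When $n-1$ is a power of two, exactly $4n-4$ observables are needed, one more
than the number used in \cite{HMW} to separate pure states from each other.

We do not determine $u_\F(n,r)$ in every case. For $u_\C(n,1)$, our upper and
lower bounds differ by at most $\alpha(n-1)-1$. The observables are arbitrary
Hermitian matrices, and are not required to have rank one.

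\smallskip

The constructions of \cite{C} and \cite{K} impose conditions on each
antidiagonal of a matrix separately. We first allow the kernel to contain
matrices with few positive eigenvalues, and arrange that all of them lie on
one side of a hyperplane. One more measurement then removes them all. For
Theorem~\ref{t.one}, the side is determined by an isotropic flag of osculating
spaces to the rational normal curve. Theorem~\ref{t.two} uses a descent along
the map $z\mapsto z^2$. The saving of one dimension for each binary digit goes
back to Milgram's bilinear maps \cite{Mi}, which were applied to pure states in
\cite{HMW} and \cite{WX}. What we add is the control of signs that excludes
mixed states. Measuring the modulus of a polynomial along two curves is an
idea of Bodmann and Hammen \cite{BH}.

The lower bounds adapt two known methods. One is the parity of the degree of a
determinantal variety, as in \cite{FFL} and \cite{CEHV}. The other is the use
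of nonembedding theorems, as in \cite{HMW} and \cite{KVW}.

Section~1 contains the linear algebra. The two constructions are carried out
in Sections~2 and~3, and the lower bounds are proved in Section~4. Two
calculations with powers of two are left to an appendix.

\section{Measurements revisited; Spaces of Indefinite Matrices}

Write $p(A)$ and $q(A)$ for the numbers of positive and negative eigenvalues
of a Hermitian matrix $A$. The condition $p(A)\leq r$ is closed. For any
rectangular matrix $G$ we have
\begin{equation}\label{e.compress}
 p(G^*AG)\leq p(A).
\end{equation}
Call a real subspace $W\subset H_n$ {\bf $r$-indefinite} if $p(A)>r$ for every
nonzero $A$ in $W$. Applying this to $-A$ gives $q(A)>r$ as well. The following
translation is well known (see \cite{C}, \cite{CHST}, \cite{K}).

\begin{lemma}\label{l.kernel}
A linear map $M$ is strictly $r$-complete if and only if its kernel is
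$r$-indefinite.
\end{lemma}

\begin{proof}
If $X,Y\succeq0$ and $X$ has rank at most $r$, then $p(X-Y)\leq r$.
Conversely, by the spectral theorem, every $A$ with $p(A)\leq r$ is such a
difference.
\end{proof}

Thus $u_\F(n,r)$ is the least codimension of an $r$-indefinite subspace $W$.
Such a subspace meets the positive semidefinite cone only at $0$. By
separation, there is a positive definite $P$ with $\tr(PA)=0$ for all $A$ in
$W$. Then $P^{1/2}WP^{1/2}$ is $r$-indefinite and consists of matrices of
trace zero. This is why the trace may be taken as one of the measurements.

Both constructions end with an application of the next lemma.

\begin{lemma}\label{l.hyperplane}
Let $V\subset H_n$ be a subspace, with linear functionals
$\ell_0,\dots,\ell_k$. Suppose that for every nonzero $A$ in $V$ with
$p(A)\leq r$, the sequence $\ell_0(A),\dots,\ell_k(A)$ has a nonzero term, and
its first nonzero term is negative. Then $V$ contains an $r$-indefinite
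subspace of codimension at most one.
\end{lemma}

\begin{proof}
Let $K_0$ be the compact set of $A$ in $V$ with norm one and $p(A)\leq r$. Let
$K_j$ be the subset where $\ell_0,\dots,\ell_{j-1}$ vanish. By hypothesis,
$\ell_j\leq0$ on $K_j$, and $K_{k+1}$ is empty.

We find a linear functional $f_j$ that is negative on $K_j$, by descending
induction, starting with $f_{k+1}=0$. The subset of $K_j$ where $f_{j+1}\geq0$
is compact and disjoint from $K_{j+1}$. On it, $\ell_j$ is therefore bounded
above by a negative constant. So $f_j=f_{j+1}+c\,\ell_j$ is negative on all of
$K_j$ when $c$ is large. The kernel of $f_0$ is the required subspace.
\end{proof}

The lower bounds start by enlarging $W$. Call a matrix {\bf $r$-small} if
$p(A)\leq r$ and $q(A)\leq r$.

\begin{lemma}\label{l.identity}
If $W$ is $r$-indefinite, then $W'=W\oplus\R I$ contains no nonzero $r$-small
matrix.
\end{lemma}

\begin{proof}
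The sum is direct, since $q(I)=0$. Let $A\neq0$ be in $W$. If $c\geq0$, then
$p(A+cI)\geq p(A)>r$. If $c\leq0$, then $q(A+cI)\geq q(A)>r$. Finally, a
nonzero multiple of $I$ has $n>r$ eigenvalues of one sign.
\end{proof}

We number rows and columns from $0$. We identify a Hermitian matrix
$A=(a_{jk})$ with the polynomial
\[
 A(z,w)=\sum_{j,k}a_{jk}\,z^j\,\overline{w}^{\,k}.
\]
Polynomials arising this way, from matrices of any size, will be called
\emph{Hermitian}. The matrix $xx^*$ corresponds to $x(z)\overline{x(w)}$,
where $x(z)=\sum x_jz^j$. For any points $z_1,\dots,z_m$ of $\F$, the matrix
with entries $A(z_j,z_k)$ has the form $G^*AG$, so \eqref{e.compress} applies
to it.

\section{Arbitrary Rank, Osculating Flags}

In this section all variables are real. Set $N=n-2r$, and let $V\subset H_n$
be the space of matrices of the form
\[
 A(s,t)=(s-t)^{2r}B(s,t),\qquad B\in H_N .
\]
The polynomial $(s-t)^{2r}$ is real and symmetric, so these matrices are
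Hermitian, and $\dim V=\dim H_N$. Define
\[
 \ell(A)=(-1)^r\int_0^1B(t,t)\,dt .
\]

\begin{proposition}\label{p.flag}
If $A$ is a nonzero element of $V$ with $p(A)\leq r$, then $\ell(A)<0$.
\end{proposition}

\begin{proof}
Write $A(s,t)=(s-t)^mC(s,t)$ with $m$ maximal. Then $m\geq2r$, and $C(t,t)$ is
not identically zero. Fix a real $t$ with $C(t,t)\neq0$, and expand
\[
 A(t+x,t+y)=\sum_{j,k}g_{jk}\,x^jy^k .
\]
Let $g=(g_{jk})_{0\leq j,k\leq m}$. Then $g=G^*AG$, where the columns of $G$
are the vectors $v^{(k)}(t)/k!$, and $v(t)=(1,t,\dots,t^{n-1})$. Hence
$p(g)\leq r$.

The entries $g_{jk}$ vanish for $j+k<m$, and
\[
 g_{m-k,k}=(-1)^k\binom{m}{k}C(t,t)\neq0 .
\]
Multiplying the entries with $j+k>m$ by a parameter in $[0,1]$ gives a path of
invertible Hermitian matrices. So $g$ has the same signature as its
antidiagonal part. That part is the direct sum of $\lfloor(m+1)/2\rfloor$
hyperbolic planes and, if $m$ is even, the central entry.

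Since $p(g)\leq r$, we must have $m=2r$, so $C=B$, and the central entry
$(-1)^r\binom{2r}{r}B(t,t)$ must be negative. This holds for all but finitely
many real $t$, so $\ell(A)<0$.
\end{proof}

The kernel of $\ell$ on $V$ is therefore $r$-indefinite. Its codimension in
$H_n$ is $e_\F(n,r)+1$, which proves part (1) of Theorem~\ref{t.one}.

The space is explicit: it consists of the products $(s-t)^{2r}B(s,t)$ with
$\sum b_{jk}/(j+k+1)=0$. For example, with $n=5$ and $r=1$ one obtains an
$8$-dimensional space of complex Hermitian matrices whose nonzero members have
at least two eigenvalues of each sign.

\section{Rank One, Dyadic Descent}

Now $\F=\C$ and $r=1$. For a Hermitian polynomial $A$, define a Hermitian
polynomial $TA$, and a real polynomial $c_A$ in a real variable $\tau$, by
\[
 (TA)_{jk}=a_{2j,2k}+a_{2j+1,2k+1},\qquad c_A(\tau)=A(i\tau,i\tau).
\]
The operator $T$ is a partial trace. It preserves the trace and takes positive
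semidefinite matrices to positive semidefinite matrices. Checking on monomials
shows that
\begin{equation}\label{e.projection}
 T\bigl(Q(z,w)\,b(z^2,w^2)\bigr)=(TQ)(z,w)\,b(z,w).
\end{equation}

The condition $p(A)\leq1$ is not preserved by $T$, so we work with a different
class. Call $A$ {\bf admissible} if $A(z,w)=P(z,w)\,a(z,w)$, where $P$ and $a$
are nonzero Hermitian polynomials such that
\[
 P\succeq0,\qquad p(a)\leq1,\qquad a(t,t)=0\ \text{ for all real } t .
\]
An admissible polynomial is nonzero and vanishes at the real points $(t,t)$,
so it is not constant.

\begin{lemma}\label{l.descent}
Let $A$ be admissible.

\smallskip\noindent
{\rm (1)} If $c_A$ is an even polynomial, then $c_A(\tau)\leq0$ for all real
$\tau$.

\smallskip\noindent
{\rm (2)} If $c_A=0$, then $TA$ is admissible.
\end{lemma}

\begin{proof}
The polynomial $a(z,\bar z)$ in $z$ vanishes on the real line, so it vanishes
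identically. For $z=i\tau$ we have $\bar z=-z$, and therefore
\begin{equation}\label{e.diagonal}
 \begin{pmatrix} a(z,z)&a(z,-z)\\ a(-z,z)&a(-z,-z)\end{pmatrix}
 =\begin{pmatrix} c_a(\tau)&0\\ 0&c_a(-\tau)\end{pmatrix}.
\end{equation}
By \eqref{e.compress}, the numbers $c_a(\tau)$ and $c_a(-\tau)$ are not both
positive. Since $c_A=c_Pc_a$ and $c_P\geq0$, the same is true of $c_A(\tau)$
and $c_A(-\tau)$. This proves (1).

For (2), note that $P$ is a nonempty sum of terms $f(z)\overline{f(w)}$ with
$f\neq0$. So $c_P\neq0$, and $c_A=0$ implies $c_a=0$. Since $p(a)\leq1$, there
are polynomials $x$ and $y_k$ with
\[
 a(z,w)=x(z)\overline{x(w)}-\sum_k y_k(z)\overline{y_k(w)} .
\]
Here $x\neq0$. Otherwise $\sum|y_k(t)|^2$ would vanish on the real line, and
$a$ would be zero.

For $z=i\tau$, form the column vectors $\xi=(x(z),x(-z))$ and
$\eta_k=(y_k(z),y_k(-z))$. The vanishing of \eqref{e.diagonal} says that
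$\xi\xi^*=\sum\eta_k\eta_k^*$. Each $\eta_k$ is then a multiple of $\xi$, so
\[
 y_k(z)\,x(-z)=y_k(-z)\,x(z).
\]
This holds on the imaginary axis, hence identically. Thus each $y_k/x$ is a
rational function of $z^2$.

Choose polynomials $\tilde x$ and $\tilde y_k$, with no factor common to all
of them, such that $y_k(z)/x(z)=\tilde y_k(z^2)/\tilde x(z^2)$. Then
\[
 x(z)=f(z)\,\tilde x(z^2),\qquad y_k(z)=f(z)\,\tilde y_k(z^2)
\]
for a nonzero rational function $f$. Since $\tilde x$ and the $\tilde y_k$
generate the unit ideal, $f$ is a polynomial. Set
\[
 b(z,w)=\tilde x(z)\overline{\tilde x(w)}
   -\sum_k\tilde y_k(z)\overline{\tilde y_k(w)},
\]
so that $a(z,w)=f(z)\overline{f(w)}\,b(z^2,w^2)$. Then $b\neq0$ and
$p(b)\leq1$. Also $b(t^2,t^2)=0$ for all but finitely many real $t$, so
$b(t,t)=0$ for all real $t$.

The polynomial $Q(z,w)=P(z,w)f(z)\overline{f(w)}$ is nonzero and positive
semidefinite, and hence so is $TQ$. By \eqref{e.projection} we have
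$TA=(TQ)\,b$, which is admissible.
\end{proof}

We can now prove part (1) of Theorem~\ref{t.two}. Set $d=n-1$, and choose $k$
with $2^k>d$. For $A$ in $H_n$, the polynomial $T^eA$ has degree at most
$\lfloor d/2^e\rfloor$ in each variable. In particular $T^kA$ is constant.
Requiring $c_{T^eA}$ to be even imposes at most $\lfloor d/2^e\rfloor$ real
linear conditions on $A$. Recall Legendre's formula
\[
 \sum_{e\geq1}\lfloor d/2^e\rfloor=d-\alpha(d).
\]
For $0\leq e\leq k$, set
\[
 \ell_e(A)=\int_0^1c_{T^eA}(\tau)\,d\tau .
\]

Let $V\subset H_n$ be defined by the conditions
\[
 A(t,t)=0\ \text{ for all real } t,\qquad
 c_{T^eA}\ \text{ is even for all } e\geq0 .
\]
Its codimension is at most
\[
 (2d+1)+d+(d-\alpha(d))=4d+1-\alpha(d).
\]
Let $A$ be a nonzero element of $V$ with $p(A)\leq1$. Then $A$ is admissible,
with $P=1$. If $T^eA$ is admissible, then $\ell_e(A)\leq0$ by
Lemma~\ref{l.descent}(1). If in addition $\ell_e(A)=0$, then $c_{T^eA}=0$, and
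$T^{e+1}A$ is admissible by Lemma~\ref{l.descent}(2). The constant $T^kA$ is
not admissible. So some $\ell_e(A)$ is nonzero, and the first such is
negative. Lemma~\ref{l.hyperplane} gives
\[
 u_\C(n,1)\leq 4d+2-\alpha(d)=4n-2-\alpha(n-1).
\]

When $n$ is even, the first step of the descent can be made with one condition
fewer. Let $\widehat A(t)$ be the $2\times2$ matrix with entries
\[
 \widehat A(t)_{\mu\nu}=\sum_{j,l}a_{2j+\mu,\,2l+\nu}\,t^{j+l},
 \qquad \mu,\nu\in\{0,1\}.
\]
It is a polynomial in $t$ of degree at most $n-2=d-1$, with Hermitian
coefficients. For real $t$ it has the form $G^*AG$. Define $V$ now by the
conditions
\[
 \widehat A(t)\ \text{ is a scalar matrix for all real } t,\qquad
 c_{T^eA}\ \text{ is even for all } e\geq1 .
\]
Its codimension is at most $3d+(d-\alpha(d))$. Keep $\ell_e$ for $e\geq1$, and
replace $\ell_0$ by
\[
 \ell_0(A)=\int_0^1\tr\widehat A(t)\,dt .
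\]

Let $A$ be a nonzero element of $V$ with $p(A)\leq1$. By \eqref{e.compress},
the scalar matrix $\widehat A(t)$ is never positive definite, so
$\ell_0(A)\leq0$. If $\ell_0(A)=0$, then $\widehat A=0$. Whenever $z^2$ is
real, we have
\[
 A(z,z)=\sum_{\mu,\nu}z^\mu\,\bar z^{\,\nu}\,\widehat A(z^2)_{\mu\nu},
\]
so $A(z,z)$ then vanishes on both the real and the imaginary axis. Thus $A$ is
admissible and $c_A=0$, and $TA$ is admissible by Lemma~\ref{l.descent}(2).
The argument continues as before from $e=1$, and Lemma~\ref{l.hyperplane} gives
\[
 u_\C(n,1)\leq 4d+1-\alpha(d)=4n-3-\alpha(n-1).
\]

\section{Lower Bounds, Determinantal Loci and Grassmannians}

Set $N=n-2r$ and $c=\dim H_N$. The complexification of $H_n$ is the space of
all complex $n\times n$ matrices when $\F=\C$, and the space of complex
symmetric matrices when $\F=\R$. In it, the locus $\Sigma$ of matrices of rank
at most $2r$ has codimension $c$, and is smooth where the rank is exactly
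$2r$. Its degree is given by the classical formulas
\begin{equation}\label{e.degree}
 \delta_\C=\prod_{1\leq i,j\leq N}\frac{2r+i+j-1}{i+j-1},\qquad
 \delta_\R=\prod_{1\leq i\leq j\leq N}\frac{2r+i+j-1}{i+j-1}
\end{equation}
(see \cite[\S14.4]{F} and \cite{HT}). An odd degree produces a real matrix of
rank at most $2r$ in each subspace of dimension $c+1$. We also need to control
its signature.

\begin{proposition}\label{p.odd}
If $\delta_\F$ is odd, then every subspace $U\subset H_n$ of dimension $c+1$
contains a nonzero $r$-small matrix.
\end{proposition}

\begin{proof}
The $r$-small matrices form a closed cone, so it suffices to treat a dense set
of subspaces $U$. Take a general real flag $U\subset U'$ with $\dim U'=c+2$.
The matrices of rank less than $2r$ have codimension $\dim H_{N+1}\geq c+2$.
Real flags are Zariski dense among complex flags. By Bertini's theorem, we may
therefore assume that the complexification of $U'$ contains no nonzero matrix
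of rank less than $2r$, and that the complexifications of $U$ and $U'$ meet
$\Sigma$ transversally away from $0$.

The complexification of $U$ then contains $\delta_\F$ lines of $\Sigma$. The
nonreal lines occur in conjugate pairs, so $U$ contains an odd number of lines
spanned by matrices of rank $2r$.

Fix $a>b$ with $a+b=2r$. Let $\Gamma$ be the set of matrices $A$ in $U'$ of
norm one with $(p(A),q(A))=(a,b)$. By transversality, $\Gamma$ is a smooth
curve. It is compact, since the rank cannot drop on the unit sphere of $U'$.
So $\Gamma$ is a finite union of circles. It crosses the hyperplane $U$
transversally, hence in an even number of points. Since $a\neq b$, these
points correspond bijectively to the lines in $U$ spanned by a matrix of
signature $(a,b)$.

It follows that an odd number of lines in $U$ are spanned by matrices of
signature $(r,r)$.
\end{proof}

Under the hypothesis of Theorem~\ref{t.one}(2), the degree $\delta_\F$ is odd,
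by Lemma~A.1. If $W$ is $r$-indefinite, then Lemma~\ref{l.identity} and
Proposition~\ref{p.odd} give $\dim W+1\leq c$. So $W$ has codimension at least
$e_\F(n,r)+1$, which proves Theorem~\ref{t.one}(2).

\smallskip

For the remaining assertions, take $\F=\C$. Set $u=u_\C(n,r)$, and let $X$ be
the Grassmannian of $r$-planes in $\C^n$, of complex dimension $D=r(n-r)$.

\begin{lemma}\label{l.embed}
The manifold $X$ embeds smoothly in $\R^{u-2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.identity}, there is a linear map $M\colon H_n\to\R^{u-1}$
whose kernel contains no nonzero $r$-small matrix. Identify $X$ with the set
of orthogonal projections $\Pi$ of rank $r$. These are $r$-small, so the map
\[
 X\to S^{u-2},\qquad \Pi\mapsto M(\Pi)/\|M(\Pi)\|
\]
is defined.

If $\Pi$ and $\Pi'$ have the same image, then $M(\Pi-\lambda\Pi')=0$ for some
$\lambda>0$. The matrix $\Pi-\lambda\Pi'$ is $r$-small, so it is zero, and
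$\Pi=\Pi'$.

A tangent vector $Z$ at $\Pi$ is a Hermitian matrix whose form vanishes on the
image of $\Pi$ and on the kernel of $\Pi$. If the derivative kills $Z$, then
$M(Z-\lambda\Pi)=0$ for some real $\lambda$. The form $Z-\lambda\Pi$ vanishes
on a subspace of codimension $r$, so it is $r$-small. Hence $Z=\lambda\Pi$,
which forces $Z=0$.

So the map is an embedding. It is not onto, because $H^2(X)\neq0$ and
$2D\geq4$, so that $X$ is not a sphere.
\end{proof}

We use the integrality theorem of Atiyah and Hirzebruch \cite{AH}, in the form
given by Mayer \cite{Ma}. Suppose a closed oriented manifold $X$ of dimension
$2D$ is embedded in $\R^{2D+2k}$. Write the total Pontryagin class of the
normal bundle formally as $\prod_{j=1}^k(1+y_j^2)$. The theorem says that for
every complex vector bundle $E$ on $X$, the number
\begin{equation}\label{e.integral}
 2^{k-1}\int_X\ch(E)\,\widehat A(X)\prod_{j=1}^k\cosh(y_j/2)
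\end{equation}
is an integer. Its application to Grassmannians is standard (compare
\cite{KVW}), and we include the calculation.

Let $x_1,\dots,x_D$ be the Chern roots of the Grassmannian $X$, and let
$h=c_1(\mathcal O(1))$, so that $c_1(X)=nh$. By Riemann--Roch and the Weyl
dimension formula, the Hilbert polynomial of $X$ is
\begin{equation}\label{e.hilbert}
 \chi(t)=\int_Xe^{(t+n/2)h}\prod_{j=1}^D\frac{x_j/2}{\sinh(x_j/2)}
 =\prod_{i=1}^r\prod_{j=1}^{n-r}\frac{t+i+j-1}{i+j-1}.
\end{equation}
The sum of the tangent and normal bundles is trivial, so
$\prod\cosh(y_j/2)$ is the inverse of $\prod\cosh(x_j/2)$. For
$E=\mathcal O(n+1)$, the number \eqref{e.integral} is therefore
\[
 2^{k-1}\int_Xe^{(n+1)h}\prod_{j=1}^D\frac{x_j}{\sinh x_j}
 =2^{k-1+D}\,\chi(1/2).
\]
By Lemma~A.2, its integrality implies $k\geq D-\beta+1$.

By Lemma~\ref{l.embed}, we may take $2D+2k$ to be whichever of $u-2$ and $u-1$
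is even. Then
\[
 u\geq 2D+2k+1\geq 4D+3-2\beta .
\]
Since $\alpha(j)\leq\log_2n$ for $0\leq j<n$, we have $\beta\leq r\log_2n$.
This proves Theorem~\ref{t.one}(3).

\smallskip

Finally, let $r=1$, $d=n-1$, and $\alpha=\alpha(d)$. The bound just proved is
\[
 u\geq 4n-1-2\alpha .
\]
This agrees with Theorem~\ref{t.two}(1) when $n$ is odd and $\alpha=1$, and
when $n$ is even and $\alpha=2$.

For the other two cases we quote Mayer's refinement (\cite{Ma}; see also
\cite{HMW}). If $d$ is even, then $\C\P^d$ does not embed smoothly in
$\R^{4d-2\alpha+1}$ when $\alpha\equiv2\pmod4$, nor in $\R^{4d-2\alpha+2}$
when $\alpha\equiv3\pmod4$. For odd $n$, Lemma~\ref{l.embed} then gives
$u\geq4n-4$ if $\alpha=2$, and $u\geq4n-5$ if $\alpha=3$. Both bounds equal
$4n-2-\alpha$, which completes the proof of Theorem~\ref{t.two}.

\section*{Appendix on Powers of Two}

Let $v$ denote the $2$-adic valuation. Legendre's formula says that
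$v(j!)=j-\alpha(j)$.

\begin{lemA}
Suppose $2^k\geq N=n-2r$, and $2^k$ divides $r$ or $n-r$. Then both numbers in
\eqref{e.degree} are odd.
\end{lemA}

\begin{proof}
Each factor has the form $(2r+s)/s$, where $s=i+j-1$ satisfies
$0<s<2N\leq2^{k+1}$. If $2^k$ divides $r$, then $v(2r+s)=v(s)$.

If $2^k$ divides $n-r=N+r$, write $2r+s=2(N+r)-(2N-s)$. This shows that
$v(2r+s)=v(2N-s)$. The involution $(i,j)\mapsto(N+1-j,N+1-i)$ preserves both
index sets and takes $s$ to $2N-s$. So in either product the numerator and
the denominator have the same valuation.
\end{proof}

\begin{lemB}
The polynomial \eqref{e.hilbert} satisfies $v(\chi(1/2))=\beta-2D$.
\end{lemB}

\begin{proof}
At $t=1/2$, each of the $D$ numerators has valuation $-1$. The product of the
denominators is $\prod_{i=0}^{r-1}(n-r+i)!/i!$, whose valuation is
\[
 \sum_{i=0}^{r-1}\bigl(n-r-\alpha(n-r+i)+\alpha(i)\bigr)=D-\beta . \qedhere
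\]
\end{proof}

\begin{thebibliography}{CEHV}

\bibitem[ALP]{ALP} J.~F.~Adams, P.~D.~Lax, and R.~S.~Phillips,
\emph{On matrices whose real linear combinations are nonsingular},
Proc. Amer. Math. Soc. {\bf 16} (1965).

\bibitem[AH]{AH} M.~F.~Atiyah and F.~Hirzebruch,
\emph{Quelques th\'eor\`emes de non-plongement pour les vari\'et\'es
diff\'erentiables}, Bull. Soc. Math. France {\bf 87} (1959).

\bibitem[BDK]{BDK} C.~H.~Baldwin, I.~H.~Deutsch, and A.~Kalev,
\emph{Strictly-complete measurements for bounded-rank quantum-state
tomography}, Phys. Rev. A {\bf 93} (2016).

\bibitem[BH]{BH} B.~G.~Bodmann and N.~Hammen,
\emph{Stable phase retrieval with low-redundancy frames},
Adv. Comput. Math. {\bf 41} (2015).

\bibitem[CHST]{CHST} C.~Carmeli, T.~Heinosaari, J.~Schultz, and A.~Toigo,
\emph{Tasks and premises in quantum state determination},
J. Phys. A {\bf 47} (2014).

\bibitem[CP]{CP} A.~Causin and G.~P.~Pirola,
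\emph{Hermitian matrices and cohomology of K\"ahler varieties},
Manuscripta Math. {\bf 121} (2006).

\bibitem[C+]{C} J.~Chen, H.~Dawkins, Z.~Ji, N.~Johnston, D.~Kribs, F.~Shultz,
and B.~Zeng, \emph{Uniqueness of quantum states compatible with given
measurement results}, Phys. Rev. A {\bf 88} (2013).

\bibitem[CEHV]{CEHV} A.~Conca, D.~Edidin, M.~Hering, and C.~Vinzant,
\emph{An algebraic characterization of injectivity in phase retrieval},
Appl. Comput. Harmon. Anal. {\bf 38} (2015).

\bibitem[FFL]{FFL} D.~Falikman, S.~Friedland, and R.~Loewy,
\emph{On spaces of matrices containing a nonzero matrix of bounded rank},
Pacific J. Math. {\bf 207} (2002).

\bibitem[F]{F} W.~Fulton, \emph{Intersection Theory}, second edition,
Springer, 1998.

\bibitem[HT]{HT} J.~Harris and L.~W.~Tu,
\emph{On symmetric and skew-symmetric determinantal varieties},
Topology {\bf 23} (1984).

\bibitem[HMW]{HMW} T.~Heinosaari, L.~Mazzarella, and M.~M.~Wolf,
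\emph{Quantum tomography under prior information},
Comm. Math. Phys. {\bf 318} (2013).

\bibitem[K]{K} M.~Kech,
\emph{Explicit frames for deterministic phase retrieval via PhaseLift},
Appl. Comput. Harmon. Anal. {\bf 45} (2018).

\bibitem[KVW]{KVW} M.~Kech, P.~Vrana, and M.~M.~Wolf,
\emph{The role of topology in quantum tomography},
J. Phys. A {\bf 48} (2015).

\bibitem[Ma]{Ma} K.~H.~Mayer,
\emph{Elliptische Differentialoperatoren und Ganzzahligkeitss\"atze f\"ur
charakteristische Zahlen}, Topology {\bf 4} (1965).

\bibitem[Mi]{Mi} R.~J.~Milgram, \emph{Immersing projective spaces},
Ann. of Math. {\bf 85} (1967).

\bibitem[WX]{WX} Y.~Wang and Z.~Xu,
\emph{Generalized phase retrieval: measurement number, matrix recovery and
beyond}, Appl. Comput. Harmon. Anal. {\bf 47} (2019).

\end{thebibliography}

\end{document}
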